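\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Lipschitz changes of variables via a linear inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, using only calculus, of Neeman's theorem that a bounded
semiconvex perturbation of the Gaussian measure is a Lipschitz image of it. The
two hypotheses together imply an inequality that is linear in the density, and
is therefore preserved by the heat flow. The proof also lowers the Lipschitz
constant from $2(2\lambda)^{e^c}$ to $(e\lambda)^{c+1/2}$.
\end{abstract}

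\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let
$d\mu = e^{-V}\, d\gamma$ be another probability measure. When $V$ is convex,
Caffarelli's theorem~\cite{Caffarelli} provides a $1$-Lipschitz map
$T: \R^n \to \R^n$ with $T_\# \gamma = \mu$, meaning that $T(Z)$ has law $\mu$
if $Z$ has law $\gamma$. A Lipschitz map of this kind transfers the Gaussian
isoperimetric and Sobolev-type inequalities to $\mu$, so one would like to have
it for non-convex $V$ as well.

Bobkov~\cite{Bobkov} obtained such a map on the line, for $V$ at bounded
distance from a convex function. Colombo, Figalli and Jhaveri~\cite{CFJ}
obtained one in $\R^n$, for $V$ semiconvex and constant outside a ball.
Neeman~\cite[Theorem~1.3]{Neeman} then showed that semiconvexity and boundedness
are enough. Below, $D^2 V \ge -\lambda$ means that $V(x) + \lambda |x|^2/2$ is
convex; no smoothness is assumed.

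\begin{theorem}[Neeman]\label{thm:neeman}
Let $\lambda \ge 1$ and $c \ge 0$. If $d\mu = e^{-V}\, d\gamma$ is a probability
measure on $\R^n$ with $D^2 V \ge -\lambda$ and $\sup V - \inf V \le c$, then
$\mu = T_\# \gamma$ for a $2(2\lambda)^{e^c}$-Lipschitz map $T: \R^n \to \R^n$.
\end{theorem}

The purpose of this note is to give a simpler proof, which also yields a smaller
constant.

\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:neeman}, $\mu = T_\# \gamma$ for an
$L$-Lipschitz map $T: \R^n \to \R^n$, where
\[
    L = (e\lambda)^{c + 1/2}.
\]
\end{theorem}

This contains Theorem~\ref{thm:neeman}, because $\sqrt e \le 2$,
$e^c \le 2^{e^c}$ and $\lambda^{c+1/2} \le \lambda^{e^c}$.

Like Neeman, and like Mikulincer and Shenfeld~\cite{MS} in a parallel work, we
use the heat-flow map and estimate a Hessian separately for short and for long
times. The difference lies at short times. There, Neeman propagates the
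semiconvexity of $V$, a nonlinear condition on $f = e^{-V}$, by means of
Pr\'ekopa's theorem on log-concave marginals. We observe that when $V$ is also
bounded,
\begin{equation}\label{eq:linear}
    f(y+h) + f(y-h) \le 2 e^{(1+2c)\lambda |h|^2/2} f(y)
    \qquad \text{for all } y, h \in \R^n.
\end{equation}
This is linear in $f$ and invariant under translations, so it passes to every
average of translates of $f$, and Pr\'ekopa's theorem is not needed. We also
build the map directly from $f$, as the endpoint of a flow. This removes the
regularization of $V$ and the compactness argument for Lipschitz couplings that
make up most of~\cite[Section~2]{Neeman}.

There is a second route to a qualitative form of Theorem~\ref{thm:neeman}. Its
hypotheses make $V$ Lipschitz with constant $\sqrt{2\lambda c}$ (see the proof
of Lemma~\ref{lem:short}), and Lipschitz perturbations were treated by Fathi,
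Mikulincer and Shenfeld~\cite{FMS}, by Brigati and Pedrotti~\cite{BP} and, for
the Brenier map, by Gw\'o\'zd\'z~\cite{Gwozdz}. The resulting constants are
exponential in $\lambda$; for instance, \cite{BP} gives
$\exp(\lambda c + 2\sqrt{2\lambda c})$. They do not recover the polynomial
dependence on $\lambda$ in Theorem~\ref{thm:neeman}. Our proof uses none of the
results quoted above.

\section{The heat-flow map in finite time}\label{sec:flow}

The map that we use goes back to Otto and Villani~\cite{OV} and to Kim and
Milman~\cite{KM}. We run it from $\gamma$ to $\mu$ over the time interval
$[0,1]$, a parametrization that Dai et al.~\cite{Dai} call the F\"ollmer flow.
For a density bounded above and below, the construction takes only a few lines.

Throughout this section and the next, $V$ is as in Theorem~\ref{thm:neeman}.
Thus $f = e^{-V}$ is continuous and $0 < \sup f \le e^c \inf f < \infty$. Let $Z$
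have law $\gamma$, let $\varphi$ be its density, and put
\[
    u_s(y) = \E f(y + \sqrt s\, Z), \qquad s > 0, \ y \in \R^n.
\]
This function is smooth in $(s,y)$ and solves
$\partial_s u_s = \frac12 \Delta u_s$. Differentiating the Gaussian kernel gives,
for every unit vector $\theta$,
\begin{equation}\label{eq:derivatives}
    \frac{\nabla u_s(y)}{u_s(y)} = \frac{1}{\sqrt s} \int z \, d\nu(z),
    \qquad
    \frac{\partial_\theta^2 u_s(y)}{u_s(y)}
    = \frac1s \int \bigl(\inr{z}{\theta}^2 - 1\bigr)\, d\nu(z),
\end{equation}
where $\nu = \nu_{s,y}$ is the probability measure with density
$f(y + \sqrt s\, z)/u_s(y)$ with respect to $\gamma$. Since $u_s \ge \inf f$, we
have $\nu \le e^c \gamma$.

For $0 \le t < 1$, write $s = 1 - t^2$ and define
\[
    \rho_t(x) = u_s(tx)\, \varphi(x), \qquad b_t(x) = (\nabla \log u_s)(tx).
\]
The vector field $b$ is smooth. By~\eqref{eq:derivatives} it satisfies
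$|b_t| \le e^c\, \E|Z| / \sqrt{1-t^2}$, and this bound is integrable over
$[0,1)$. Hence the equation
\[
    \frac{d}{dt} T_t(x) = b_t(T_t(x)), \qquad T_0(x) = x,
\]
defines diffeomorphisms $T_t$ of $\R^n$ for all $t \in [0,1)$, and they converge
uniformly to a map $T$ as $t \to 1$.

\begin{lemma}\label{lem:transport}
$T_\# \gamma = \mu$.
\end{lemma}

\begin{proof}
By the heat equation and $\nabla \varphi(x) = -x \varphi(x)$,
\[
    \partial_t \rho_t(x)
    = \bigl( \inr{x}{(\nabla u_s)(tx)} - t (\Delta u_s)(tx) \bigr) \varphi(x)
    = -\dive(\rho_t b_t)(x).
\]
Therefore $\frac{d}{dt} \log \rho_t(T_t) = -(\dive b_t)(T_t)$, while Liouville's
formula reads $\frac{d}{dt} \log \det DT_t = (\dive b_t)(T_t)$. So
$\rho_t(T_t) \det DT_t$ does not depend on $t$, and at $t = 0$ it equals
$\E f(Z)\, \varphi = \varphi$. Changing variables, for every bounded continuous
$\psi$ we get
\[
    \int \psi(T_t(x))\, d\gamma(x)
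    = \int \psi(x)\, \E f\bigl(tx + \sqrt{1-t^2}\, Z\bigr)\, d\gamma(x).
\]
As $t \to 1$, bounded convergence gives
$\int \psi \circ T\, d\gamma = \int \psi f\, d\gamma$.
\end{proof}

\section{Lipschitz maps from linear inequalities}\label{sec:lipschitz}

The Lipschitz constant of $T$ is controlled by the usual Gr\"onwall argument
(compare~\cite{KM} and~\cite[Lemma~3.2]{Neeman}). We state it with a hypothesis
that is linear in $u_s$.

\begin{lemma}\label{lem:gronwall}
Let $\kappa: (0,1] \to [0,\infty)$ be integrable. If
$D^2 u_s \le \kappa(s)\, u_s \Id$ for every $s \in (0,1]$, then $T$ is Lipschitz
with constant $\exp\bigl(\frac12 \int_0^1 \kappa(s)\, ds\bigr)$.
\end{lemma}

\begin{proof}
Since $D^2 \log u_s = D^2 u_s / u_s - (\nabla \log u_s)^{\otimes 2}
\le \kappa(s) \Id$, the symmetric matrix $Db_t$ is at most
$t \kappa(1-t^2) \Id$. Hence $\delta_t = T_t(x) - T_t(y)$ satisfies
\[
    \frac{d}{dt} |\delta_t|^2
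    = 2 \inr{\delta_t}{b_t(T_t(x)) - b_t(T_t(y))}
    \le 2 t \kappa(1-t^2)\, |\delta_t|^2.
\]
Apply Gr\"onwall's inequality, and note that
$\int_0^1 2t \kappa(1-t^2)\, dt = \int_0^1 \kappa(s)\, ds$.
\end{proof}

We give two bounds on $D^2 u_s / u_s$. The first, which replaces Pr\'ekopa's
theorem, is the main point of this note. Its closest antecedent
is~\cite[Proposition~3.3]{Neeman}, where a bound $D^2 f \le C \Id$ is taken as a
separate assumption and passed through the semigroup.

\begin{lemma}\label{lem:short}
For every $s > 0$, $D^2 u_s \le (1+2c) \lambda\, u_s \Id$.
\end{lemma}

\begin{proof}
Fix $y$. The convex function $V + \lambda |\cdot|^2/2$ has a subgradient at $y$,
so there is $p \in \R^n$ such that
\[
    V(y+h) - V(y) \ge \inr{p}{h} - \lambda |h|^2/2
    \qquad \text{for all } h \in \R^n.
\]
The left side is at most $c$, so the choice $h = p/\lambda$ gives the classical
Landau-type bound $|p|^2 \le 2\lambda c$. Using $\cosh r \le e^{r^2/2}$, we obtain
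\[
    f(y+h) + f(y-h)
    \le 2 f(y)\, e^{\lambda |h|^2/2} \cosh \inr{p}{h}
    \le 2 f(y)\, e^{(1+2c) \lambda |h|^2/2},
\]
which is~\eqref{eq:linear}. Replacing $y$ by $y + \sqrt s\, Z$ and taking
expectations shows that $u_s$ satisfies~\eqref{eq:linear} too. Since $u_s$ is
smooth, we may compare the second-order terms of the two sides as $h \to 0$, and
this is the claim.
\end{proof}

The second bound uses only the boundedness of $V$. It
is~\cite[Lemma~3.5]{Neeman} with a tail estimate inserted, which turns the
factor $e^c$ into $1+2c$. Hessian estimates of this form are also known on
manifolds~\cite{HZ}.

\begin{lemma}\label{lem:long}
For every $s > 0$, $D^2 u_s \le (1+2c) s^{-1} u_s \Id$.
\end{lemma}

\begin{proof}
If $\xi, \eta$ are independent standard normal variables and $r \ge 0$, then
$\Pr(\xi^2 > r) \le \Pr(\xi^2 + \eta^2 > r) = e^{-r/2}$. Since
$\nu \le e^c \gamma$, for every unit vector $\theta$ we have
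\[
    \int \inr{z}{\theta}^2\, d\nu(z)
    = \int_0^\infty \nu\{z : \inr{z}{\theta}^2 > r\}\, dr
    \le \int_0^\infty \min\{1, e^{c - r/2}\}\, dr
    = 2c + 2.
\]
Substitute this into~\eqref{eq:derivatives}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:transport}, $T$ pushes $\gamma$ onto $\mu$. By
Lemmas~\ref{lem:short} and~\ref{lem:long}, we may apply Lemma~\ref{lem:gronwall}
with $\kappa(s) = (1+2c) \min\{\lambda, 1/s\}$. As $\lambda \ge 1$,
\[
    \frac12 \int_0^1 \kappa(s)\, ds
    = \Bigl(c + \frac12\Bigr) (1 + \log \lambda)
    = \log L. \qedhere
\]
\end{proof}

\section{On the size of the constant}

The proof is now complete, and it remains only to ask how good the constant is.
For fixed $\lambda > 1$, no choice of map can avoid exponential growth in $c$.
The following example is a variant of the one in~\cite[Section~4]{Neeman}.

\begin{proposition}
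For all $n \ge 1$, $\lambda \ge 1$ and $c > 0$, there is a $V$ satisfying the
hypotheses of Theorem~\ref{thm:neeman} such that every $L$-Lipschitz map pushing
$\gamma$ onto $e^{-V} d\gamma$ has
\[
    L \ge e^c\, \gamma\bigl\{x : |x_1| \ge \sqrt{2c/\lambda}\bigr\}.
\]
For fixed $\lambda$, the right side is $\exp((1 - 1/\lambda)c - O(\log c))$ as
$c \to \infty$.
\end{proposition}

\begin{proof}
Let $V(x) = \max\{c - \lambda x_1^2/2,\, 0\} + \log M$, with $M$ chosen to make
$d\mu = e^{-V} d\gamma$ a probability measure. The hypotheses hold, and
$M \ge \gamma\{|x_1| \ge \sqrt{2c/\lambda}\}$. Suppose that $S$ is $L$-Lipschitz
and $S_\# \gamma = \mu$. By symmetry, $A = S^{-1}\{x_1 \le 0\}$ has
$\gamma(A) = 1/2$. The Gaussian isoperimetric inequality~\cite{Borell} says that
the $r$-neighborhood of such a set has measure at least $\gamma\{x_1 \le r\}$.
Since $S$ maps this neighborhood into $\{x_1 \le Lr\}$, we get
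$\mu\{x_1 \le Lr\} \ge \gamma\{x_1 \le r\}$ for all $r \ge 0$, with equality at
$r = 0$. Comparing derivatives at $r = 0$ gives $L e^{-c}/M \ge 1$. The last
assertion is the standard Gaussian tail estimate.
\end{proof}

For small $c$ there is room for improvement. The computation in~\cite{Neeman}
actually gives $\sqrt 2\, (2\lambda)^{e^c/2}$, the square root of the constant
stated there, and for small $c$ this can be less than $(e\lambda)^{c+1/2}$. In
that range one can use the trivial bound
$\int \inr{z}{\theta}^2\, d\nu \le e^c$ in Lemma~\ref{lem:long}. Taking
$\kappa(s) = (1+2c)\lambda$ for $s \le 1/\lambda$ and $\kappa(s) = (e^c-1)/s$
otherwise shows that $T$ is also $e^{c+1/2} \lambda^{(e^c-1)/2}$-Lipschitz,
which has a smaller power of $\lambda$ than Neeman's computation for every $c$.
We do not address the question, raised in~\cite{Neeman}, of whether the
dependence on $\lambda$ can be removed altogether.

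\end{document}
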